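# The Protected Axiflavon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axion of a Froggatt–Nielsen symmetry $U(1)_H$ is known to have an anomaly ratio $E/N\in[2.4,3.0]$. We show that this range collapses to the single value $E/N=8/3$ when a gauge symmetry protects $U(1)_H$ from cutoff-scale breaking. We assume that the axion is the only physical scalar phase, that QCD stays perturbative up to the cutoff, and that there are no fractionally charged color singlets. The main step is an inequality between the quality of the axion and the running of $\alpha_s$. It limits the domain wall number to one or two, for arbitrary charges and heavy fermions. Conversely, every charge assignment with $E/N=8/3$ has an anomaly-free gauge extension with domain wall number one.

---

The axiflavon [1], or flaxion [2], is the Goldstone boson of a horizontal symmetry $U(1)_H$ that generates the Standard Model (SM) Yukawa hierarchies [3]. Calibbi, Goertz, Redigolo, Ziegler and Zupan showed that the fermion masses constrain the ratio of its electromagnetic and color anomalies. Sampling the unknown $\mathcal O(1)$ coefficients, they found $E/N\in[2.4,3.0]$ at 99.9% [1]. This remains the reference prediction for the model [4]. It does not use the fact that $U(1)_H$ solves the strong CP problem only if its explicit breaking is extraordinarily small [5–7].

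In this letter we require that a gauge symmetry explain this smallness, under assumptions (A)–(C) stated below. We first show that the number $w$ of gauge-inequivalent minima of the axion potential obeys

$$
w\le 2,\qquad\text{and hence}\qquad \frac EN\in\frac23+\mathbb Z . \tag{1}
$$

This holds for charges of either sign, for any expansion parameter and for chiral heavy fermions. In the model of Ref. [1] the measured masses then select one of these values,

$$
\frac EN=\frac83 . \tag{2}
$$

With the distribution of coefficients used in Ref. [1], the selection fails with probability below $4\cdot10^{-7}$. The predicted band for the photon coupling becomes a line,

$$
\frac{g_{a\gamma\gamma}}{m_a}=\frac{1.52(8)}{10^{16}\,{\rm GeV}}\,\frac1{\mu{\rm eV}}, \tag{3}
$$

whose uncertainty is purely hadronic. Equation (3) uses chiral perturbation theory [8]. The recent lattice result [9] gives $1.83(16)$ in place of $1.52(8)$. These statements depend on the protection mechanism. If $U(1)_H$ is simply imposed, the whole range of Ref. [1] stays open.

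Several ingredients are known. The quantization of $E/N$ in steps of $2/w$ was derived in Refs. [10] and is related to discrete anomaly matching [11]. For the unprotected axiflavon, $w\approx30$, these steps are much finer than the predicted range. Mass determinants were tied to axion quality in Ref. [12]. Landau poles were used to select hadronic axion models in Ref. [13], and were confronted with quality in particular models in Refs. [14]. Gauge-protected flavored axions were built in Refs. [15,16]. The two-doublet models of Ref. [16] have $E/N=8/3$ by construction, because their Peccei–Quinn charges can be chosen flavor universal. The same value follows from grand unification [17], which we do not assume. To our knowledge the bound (1), and the resulting uniqueness of (2), are new.

## Setup

We use the notation of Ref. [1]. A flavon $\Phi$ of $U(1)_H$ charge $-1$ generates the Yukawa couplings

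$$
y^f_{ij}=a^f_{ij}\,\epsilon^{[L]_i+[R]_j},\qquad \epsilon=\langle\Phi\rangle/\Lambda,\qquad f=u,d,e .
$$

Here $\Lambda$ is the messenger scale and the Higgs vev is $v=174$ GeV. In the *minimal model* all exponents are non-negative and all heavy fermions are vector-like under $U(1)_H$. With $n_f=\sum_i([L]_i+[R]_i)$, its anomalies are $2N=n_u+n_d$ and $E=\frac43n_u+\frac13n_d+n_e$.

Let $A_f=|\det a^f|$, so that $|\det y_f|=A_f\,\epsilon^{n_f}$. Eliminating $\epsilon$ gives the relation of Ref. [1] (see also Refs. [18]),

$$
\frac EN-\frac83=\frac{2(n_e-n_d)}{n_u+n_d}=\frac{2\log\big(rA_e/A_d\big)}{\log\big(A_uA_d/s\big)} . \tag{4}
$$

At $10^9$ GeV the data give $r=|\det y_d/\det y_e|\approx0.7$ and $s=|\det y_u\det y_d|\approx5\cdot10^{-20}$ [1,19].

We call the axiflavon *protected* if the following three conditions hold below a cutoff $M_*\le M_{\rm Pl}=1.22\cdot10^{19}$ GeV.

**(A) Gauge symmetry.** The gauge group is $G\times[SU(3)\times SU(2)\times U(1)]/\mathbb Z_6$, and its anomalies cancel among the fermions. The quotient forbids color singlets of fractional charge. The renormalizable Lagrangian respects $U(1)_H$, and $N\neq0$. All colored or charged fermions beyond the SM are massive before electroweak breaking and heavier than $v$.

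The scalars with vevs are the Higgs and complex SM singlets $\Phi_\alpha$, one of which is the flavon. $G$ acts on them by phases and leaves one physical phase. That is, there is a monomial

$$
O=\prod_\alpha\Phi_\alpha^{k_\alpha},\qquad k_\alpha\ge0,\qquad D=\sum_\alpha k_\alpha ,
$$

such that every $G$-invariant monomial in the singlets is a power of $O$ or $O^*$ times factors $|\Phi_\alpha|^2$. Examples are $G=\mathbb Z_D$ with $O=\Phi^D$, and the two-scalar $U(1)$ models of Barr and Seckel [6].

**(B) Weak coupling.** QCD has no Landau pole below $M_*$, and no vev exceeds $M_*$. The fermion mass matrix $\mathcal M$ has norm at most $\lambda M_*$ whenever all scalars have modulus at most $M_*$, with fields and their conjugates varied independently. The number $\lambda\ge1$ is set by the Yukawa couplings of the full theory.

**(C) Quality.** The potential contains the allowed term $\kappa\,O/M_*^{D-4}+{\rm h.c.}$, and this term induces $|\bar\theta|<10^{-10}$. We write $c=|\kappa\sin\delta|$, where $\delta$ is its phase at $\bar\theta=0$.

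The parameters $\lambda$ and $c$ should be of order one, but only in a very weak sense. Let $n_c=\sum_iI_i$ count all colored Dirac fermions, including the six quarks. Each is weighted by its index $I_i$, with $I=1$ for a triplet, and a Majorana fermion counts as half. We need

$$
\frac{\lambda^{n_c}}{c^3}<10^{10}\Big(\frac{M_*}{v}\Big)^{3/2}, \tag{5}
$$

and we take this as part of the definition. For $M_*=M_{\rm Pl}$ the right-hand side is $2\cdot10^{35}$. This allows $c=10^{-11}$ with $\lambda=1$, or seventy colored fermions with $\lambda=3$ and $c=1$.

We begin by rederiving the quantization of Refs. [10] in a form that keeps track of the masses. Consider two backgrounds. The first is a QCD instanton. The second is a four-torus with flux $2\pi$ through the $(12)$ and $(34)$ planes, along the generator

$$
T=Q_{\rm em}+{\rm diag}\big(\tfrac13,\tfrac13,-\tfrac23\big)_{\rm color}.
$$

Its eigenvalues are $(1,1,0)$ on an up quark, $(0,0,-1)$ on a down quark and $-1$ on the electron. They are integers on every representation allowed by (A), so this background exists. In it, a Weyl component with $T=t$ has index $t^2$.

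We associate with the two backgrounds the polynomials

$$
\Delta_1=\prod_R(\det\mathcal M_R)^{I_R},\qquad \Delta_2=\prod_{t>0}(\det\mathcal M_t)^{t^2}. \tag{6}
$$

The block $\mathcal M_R$ contains the fermions in a given representation of color and electric charge. The block $\mathcal M_t$ pairs the components with $T=t$ and $T=-t$. Both polynomials depend on the $\Phi_\alpha$, on the neutral Higgs component $h$, and on their conjugates. Neither vanishes in the vacuum.

Take any symmetry of the Lagrangian that commutes with the SM group. It multiplies the determinant of a block by the inverse determinant of its action on the fermions in that block. The exponents in Eq. (6) are the indices, so the phases acquired by $\Delta_1$ and $\Delta_2$ are the anomalous phases of the fermion measure in the two backgrounds. These phases are trivial for gauge symmetries.

Hypercharge invariance then implies that $\Delta_{1,2}$ depend on $h$ only through $|h|^2$. Invariance under $G$ implies that each of their monomials is a power of $O$ or $O^*$ times squared moduli. Under $U(1)_H$ they carry the charges $-2N$ and $-(E+\frac43N)$. For the second charge we used ${\rm Tr}\,T^2={\rm Tr}\,Q_{\rm em}^2+\frac23I$ on each color multiplet.

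Since $N\ne0$, the operator $O$ is charged under $U(1)_H$. All monomials of a given $\Delta$ therefore contain the same power of it:

$$
\Delta_1=O^{w}F_1\big(|\Phi_\alpha|^2,|h|^2\big),\qquad \Delta_2=O^{w_2}F_2\big(|\Phi_\alpha|^2,|h|^2\big). \tag{7}
$$

Here $F_{1,2}$ are polynomials, and a negative power stands for a power of $O^*$. Conjugating all the singlets if necessary, we take $w>0$. Comparing the two charges gives

$$
\frac EN=\frac{2w_2}{w}-\frac43\ \in\ \frac83+\frac2w\,\mathbb Z . \tag{8}
$$

Since $\bar\theta=w\arg O+{\rm const}$, the integer $w$ is the domain wall number. It can be much smaller than $2N$, because $G$ identifies minima [20].

We now bound $w$. Equation (7) shows that a small $\langle O\rangle$ forces the colored fermions to be light. To make this quantitative, substitute

$$
\Phi_\alpha\to z_\alpha\langle\Phi_\alpha\rangle,\qquad \Phi_\alpha^*\to\langle\Phi_\alpha\rangle^*,\qquad h,\,h^*\to\zeta v
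$$

in $\Delta_1$, with complex $z_\alpha$ and $\zeta$. By Eq. (7) the result is divisible by $\prod_\alpha z_\alpha^{wk_\alpha}$. It is also divisible by $\zeta^6$, because at $\zeta=0$ three up-type and three down-type quarks are massless by chirality.

The quotient is a polynomial. By the maximum principle, its modulus at $z_\alpha=\zeta=1$ is at most its maximum on the torus $|z_\alpha|=M_*/|\langle\Phi_\alpha\rangle|$, $|\zeta|=M_*/v$. On this torus (B) gives $|\Delta_1|\le(\lambda M_*)^{n_c}$. In the vacuum therefore

$$
|\Delta_1|\le(\lambda M_*)^{n_c}\Big(\frac v{M_*}\Big)^6\Big(\frac{|\langle O\rangle|}{M_*^D}\Big)^w .
$$

The left-hand side is the product of the six quark masses and of the heavy masses $M_i^{I_i}$. Taking logarithms,

$$
w\log\frac{M_*^D}{|\langle O\rangle|}\le\sum_{\rm heavy}I_i\log\frac{M_*}{M_i}-\log|\det y_u\det y_d|+n_c\log\lambda . \tag{9}
$$

No assumption on the signs of the charges or on the texture of $\mathcal M$ has entered.

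The sum in Eq. (9) is the same one that controls the running of $\alpha_s$. With $L=\log(M_*/v)$, at one loop

$$
0\le\frac1{\alpha_s(M_*)}\le\frac1{\alpha_s(v)}+\frac{7L}{2\pi}-\frac1{3\pi}\sum_{\rm heavy}I_i\log\frac{M_*}{M_i}.
$$

The second relation is an inequality because colored scalars, and any fermions above $M_*$, only lower $1/\alpha_s(M_*)$ relative to the right-hand side. Using $1/\alpha_s(v)\approx9.3$, the sum is at most $87.6+10.5L$.

SM running from $10^9$ GeV to $M_{\rm Pl}$ lowers $s$ by about one order of magnitude [19]. We use the conservative value $10^{-21}$, whose logarithm is $-48.4$. Equation (9) becomes

$$
w\log\frac{M_*^D}{|\langle O\rangle|}\le 10.5\,L+136+n_c\log\lambda . \tag{10}
$$

Quality bounds the same logarithm from below. Near $\bar\theta=0$ the potential is

$$
V=\tfrac12\chi\bar\theta^2+2|\kappa\langle O\rangle|M_*^{4-D}\cos(\bar\theta/w+\delta),
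$$

with $\chi=(75.5\ {\rm MeV})^4$ [8]. Its minimum is at $|\bar\theta|=2c|\langle O\rangle|M_*^{4-D}/(w\chi)$. Since $\log(2\cdot10^{10}v^4/\chi)=54.7$, condition (C) reads

$$
\log\frac{M_*^D}{|\langle O\rangle|}>4L+54.7+\log\frac cw . \tag{11}
$$

Suppose that $w\ge3$. The product of $w$ with the right-hand side of Eq. (11) increases with $w$ at least up to $w=10^{19}$, whereas $w\le\deg\Delta_1\le n_c$. This product is therefore at least its value at $w=3$, which is $12L+160.8+3\log c$. Together with Eq. (10) this requires

$$
\log\frac{\lambda^{n_c}}{c^3}>\frac32L+24.8 ,
$$

in contradiction with Eq. (5). Hence $w\le2$, and Eq. (8) gives Eq. (1).

The only perturbative approximation is the leading-logarithmic running, in which two-loop terms and the running of the heavy masses are dropped. For $M_*=M_{\rm Pl}$ and $\lambda=c=1$, the case $w=3$ would need $626\le543$, so the conclusion survives corrections of up to 15% to the right-hand side. Lowering the cutoff does not help, because the two slopes in $L$, $12$ and $10.5$, nearly cancel.

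We can now return to the minimal model. By Eq. (1), either $E/N=8/3$ or $|E/N-8/3|\ge1$. By Eq. (4), the second option is excluded if

$$
A_e^2>\frac{s}{r^2}\,\frac{A_d}{A_u}\qquad\text{and}\qquad A_d^3>s\,r^2\,\frac{A_e^2}{A_u}. \tag{12}
$$

Both inequalities hold whenever the three determinants lie between $10^{-3}$ and $10^3$, for any $\epsilon$. This proves Eq. (2), or equivalently $n_e=n_d$.

For a direct comparison with Ref. [1], let the $a_{ij}$ be independent, with random sign and with modulus flat in $[1/3,3]$. Their density is $\rho=3/16$. The probability that Eq. (12) fails can be bounded without a scan.

Expand a determinant along its first row, and let $C$ be the larger modulus of the cofactors of $a_{12}$ and $a_{13}$. For fixed second and third rows, $P(A<x)\le2\rho x/C$. For fixed $a_{21}$ and third row, the two cofactors are independent. They are linear in $a_{23}$ and $a_{22}$ respectively, with slopes $\pm a_{31}$. Thus $P(C<x)\le(2\rho x/|a_{31}|)^2$, which gives $\langle1/C\rangle\le4\rho\langle1/|a_{31}|\rangle=8\rho^2\log9$. Altogether

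$$
P(A<x)\le b\,x,\qquad b=16\rho^3\log9<0.232 .
$$

It follows that $\langle A^{-p}\rangle\le b^p/(1-p)$ for $0<p<1$. Also $\langle A^2\rangle=6(91/27)^3<230$, so that $\langle A^p\rangle\le230^{p/2}$. The failure probability is then at most

$$
b\Big(\frac s{r^2}\Big)^{1/2}\langle A^{1/2}\rangle\langle A^{-1/2}\rangle+b\,(sr^2)^{1/3}\langle A^{2/3}\rangle\langle A^{-1/3}\rangle<4\cdot10^{-7}.
$$

Anomaly cancellation places no further restriction on the charges. To see this, take any assignment with $n_e=n_d$ and a neutral Higgs. We extend it to an anomaly-free gauged $U(1)_X$, following the strategy of Refs. [6,21].

1. On the existing fields, let $X$ be the horizontal charge plus $\beta$ times baryon number. Choose $\beta$ so that the $SU(2)^2$ anomaly, $\sum_i(3[q]_i+[l]_i)+3\beta$, equals $2N$. The anomalies with $SU(3)^2$, $SU(2)^2$ and $Q_{\rm em}^2$ are then $(2N,2N,\frac83N)$.

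2. Add a scalar $S$ with $X=2N$. Add a Dirac color triplet with down-quark hypercharge and a Dirac lepton doublet, each with total charge $X=-2N$ and a mass from $S$. They contribute $(-2N,-2N,-\frac83N)$ and cancel all three anomalies. This is the step that needs $E/N=8/3$.

3. If the two Weyl triplets have charges $x$ and $-2N-x$, they contribute $-4N(N+x)$ to the $X^2Y$ anomaly. A rational $x$ cancels this anomaly.

4. The gravitational anomaly is now an integer. Cancel it with singlets of charge $\pm1$, which pair with neutral singlets through $\Phi$ or $\Phi^*$.

5. Add two singlet pairs with charges $N\pm x_1$ and $-N\pm x_2$, and masses from $S^*$ and $S$. They contribute only to the cubic anomaly, by $6N(x_1^2-x_2^2)$. This can be any rational number, so the last anomaly cancels.

The resulting theory has $O=\Phi^{2N}S$ and $w=1$. Placing $\langle S\rangle$ at the cutoff leaves a discrete gauge symmetry that acts on the flavon as $\mathbb Z_{2N}$.

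Whether weak coupling and high quality also hold depends on the messengers, whose loops can enhance the breaking of $U(1)_H$ [22]. The following example shows that all conditions are compatible. Take the familiar charges [23]

$$
[q]=[u]=[e]=(2,1,0),\qquad [d]=[l]=(2,2,2),\qquad \epsilon=0.05 .
$$

They reproduce the charged fermion masses and the CKM angles within a factor of five. They give $2N=15$, $E=20$ and $\beta=0$, and step 4 requires fifteen singlets of charge $+1$.

In $SU(5)$ notation, the textures are generated by three $\mathbf{10}+\overline{\mathbf{10}}$ with charges $(1,0,0)$ and six $\bar{\mathbf5}+\mathbf5$ with charges $(1,1,1,0,0,0)$. For $\Lambda=10^{13}$ GeV these lower each inverse gauge coupling at $M_{\rm Pl}$ by 22, leaving $\alpha^{-1}_{1,2,3}\approx(11,27,30)$.

Every fermion below the cutoff has charge at most 2 in modulus, and every scalar at most 1. An operator of dimension $d$ therefore has charge at most $4d/3$. A $\mathbb Z_{15}$-invariant operator that violates $U(1)_H$ has charge at least 15, so $d\ge12$. Dimensional analysis, without the loop factors that would reduce it further, estimates the resulting potential as $\epsilon^{15}\Lambda^{12}/M_{\rm Pl}^8$. This corresponds to $\bar\theta\sim4\cdot10^{-12}$, at $f_a=\sqrt2\,\epsilon\Lambda/15\approx5\cdot10^{10}$ GeV.

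We close this section by examining which assumptions can be relaxed.

*Different messenger scales.* Equation (4) uses one $\epsilon$ for quarks and leptons, and the range $[2.4,3.0]$ is sensitive to this choice. Equation (2) only needs $|n_e-n_d|<N$. For $\epsilon=0.23$ in the quark sector and $A_f=1$, one has $2N\approx30$ and $n_d\approx17$. With $|\det y_e|\approx1.8\cdot10^{-11}$, the leptonic parameter can then lie anywhere between $10^{-3}$ and $0.45$.

*Several flavons.* Let the Yukawa matrices be polynomials in several $\Phi_\alpha$ with unrelated vevs and without conjugates. Let the heavy fermions be vector-like under $G$ and $U(1)_H$. The argument leading to Eq. (7) then gives $\det y_u\det y_d\propto O^w$ and $\det y_e/\det y_d\propto O^{w_2-2w}$, with $\mathcal O(1)$ coefficients in units of $\Lambda$. Eliminating $O$ and using Eq. (8) reproduces Eq. (4), so Eq. (2) holds here too.

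*Strong coupling.* Condition (B) can be dropped if $O=\Phi^D$, the heavy fermions are vector-like under $G$, and $M_*=M_{\rm Pl}$. Then $w=2N/D$. For $2N\approx30$, the white dwarf bound $f_a\gtrsim6\cdot10^8$ GeV [1] implies $\langle\Phi\rangle=\sqrt2Nf_a>1.2\cdot10^{10}$ GeV. Equation (11) with $c=1$ then gives $D\ge10$ and $w\le3$. The allowed values nearest to $8/3$ are at best $2$ and $10/3$, both outside the range of Ref. [1].

*Cases not covered.* Fractional charges enlarge the smallest allowed flux and make the steps in Eq. (8) finer. The proof of Eq. (1) also does not apply to Green–Schwarz anomaly cancellation, to axions from extra dimensions or composite dynamics, or to theories with further gauge-invariant phases. The last class includes two-doublet models such as those of Refs. [16,24].

## Phenomenology

The photon coupling is

$$
g_{a\gamma\gamma}=\frac{\alpha_{\rm em}}{2\pi f_a}\Big(\frac EN-C_{\rm QCD}\Big),
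$$

with $m_af_a=5.7\cdot10^{12}\ \mu{\rm eV\,GeV}$ [8]. Chiral perturbation theory gives $C_{\rm QCD}=1.92(4)$ [8], and the lattice gives $1.77(8)$ [9]. Table I lists the values allowed by Eq. (1) that lie closest to $C_{\rm QCD}$.

| $E/N$ | Allowed $w$ | $C_{\rm QCD}=1.92(4)$ | $C_{\rm QCD}=1.77(8)$ |
|---|---|---|---|
| $[2.4,3.0]$, Ref. [1] | – | $1.0$ to $2.2$ | $1.3$ to $2.5$ |
| $\mathbf{8/3}$ | 1, 2 | $\mathbf{1.52(8)}$ | $\mathbf{1.83(16)}$ |
| $2/3$ | 1, 2 | $2.55(8)$ | $2.25(16)$ |
| $5/3$ | 2 | $0.52(8)$ | $0.21(16)$ |
| $11/3$ | 2 | $3.56(8)$ | $3.86(16)$ |

*Table I. The ratio $|g_{a\gamma\gamma}|/m_a$ in units of $10^{-16}\,{\rm GeV}^{-1}\mu{\rm eV}^{-1}$. The bold row is the protected minimal model. The rows below it need a non-minimal model, for instance with exponents of both signs or with heavy fermions that are chiral under $U(1)_H$.*

For the minimal model, a haloscope only has to reach the DFSZ line $E/N=8/3$ rather than the lower edge $E/N=2.4$. The integration time scales as $g_{a\gamma\gamma}^{-4}$, so a full test at a given mass is four to six times faster.

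Equation (1) also constrains models for which Ref. [1] made no prediction. With $n_u=13$ and $n_d=17$, the lepton exponents $(9,-5,3)$ give the same masses as $(9,5,3)$, the muon now coupling to $\Phi^*$. They lead to $E/N=2$ and an almost vanishing photon coupling. Such an axiflavon cannot be protected. The only protected value with a suppressed coupling is $5/3$, and it requires $w=2$.

Protection also limits the mass when $O=\Phi^D$ and the heavy fermions are vector-like under $G$. For $2N=30$, Eq. (1) leaves only $D=30$ and $D=15$. With $M_*=M_{\rm Pl}$ and $c=1$, Eq. (11) gives

$$
f_a\lesssim5\cdot10^{14}\ {\rm GeV}\quad(w=1),\qquad f_a\lesssim5\cdot10^{11}\ {\rm GeV}\quad(w=2).
$$

These correspond to $m_a\gtrsim10^{-2}\ \mu$eV and $m_a\gtrsim10\ \mu$eV. They are necessary conditions, which messenger loops can strengthen.

A discrete $G$ leaves the flavor-violating couplings of Refs. [1,2] unchanged. The example above has $m_a\approx0.12$ meV. It satisfies the kaon bound of Ref. [1], which for $N=15/2$ is $f_a\gtrsim10^{10}$ GeV up to an $\mathcal O(1)$ factor. Since the photon coupling now coincides with the DFSZ value, the axiflavon must be identified through its fermion couplings, in particular through $K^+\to\pi^+a$.

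To summarize, a weakly coupled gauge protection of the kind defined here allows at most two inequivalent axion vacua. The anomaly ratio then comes in integer steps, and the observed fermion masses fix it to $8/3$ in the minimal model. A measured value inside $[2.4,3.0]$ but different from $8/3$ would exclude every such protection.
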